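# Haydon's theorem for Lindelöf boundaries, with the sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komisarchik and Megrelishvili extended Haydon's theorem to tame locally convex spaces. We prove a sharp inequality, valid in every locally convex space, in which weak\*-compact generating sets are replaced by weak\*-Lindelöf James boundaries. In particular, every such boundary of an equicontinuous compact convex set in the dual of a tame space generates that set in the strong topology. We show that the corresponding inequality for extreme points fails with every constant. We also extend Rosenthal's dichotomy to a class containing all (LF)- and (DF)-spaces.

## 1. Introduction

### Definitions

Throughout, $E$ is a real Hausdorff locally convex space, and its elements are regarded as functions on $E^*$. Topological notions in $E^*$, including $\overline{\operatorname{co}}$, refer to the weak\* topology unless we say "strong" or "norm". We write $\operatorname{acx}$ for the absolutely convex hull. The sets $B,C,S$ below are nonempty.

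For bounded $B\subset E$ put
$$p_B(\varphi)=\sup_{x\in B}|x(\varphi)|,\qquad d_B(\varphi,T)=\inf_{\eta\in T}p_B(\varphi-\eta),\qquad d_B(C,T)=\sup_{\varphi\in C}d_B(\varphi,T).$$
The seminorms $p_B$ define the strong topology. They are bounded on compact convex subsets of $E^*$, because $B$ is bounded in the Mackey topology.

Let $a<b$. A sequence of functions $(f_n)$ is *$(a,b)$-independent* on $Y$ if, for all disjoint finite $P,Q\subset\mathbb N$, some $y\in Y$ satisfies $f_n(y)<a$ for $n\in P$ and $f_n(y)>b$ for $n\in Q$. Define the *width*
$$w(B,S)=\sup\{b-a:\text{ some sequence in }B\text{ is }(a,b)\text{-independent on }S\},$$
with $\sup\emptyset=0$. The space $E$ is *tame* [KM] if $w(B,K)=0$ for all bounded $B$ and all compact equicontinuous $K$.

A bounded sequence $(x_n)$ is an *$\ell^1$-sequence* if some continuous seminorm $q$ satisfies $q(\sum c_nx_n)\ge\sum|c_n|$ for all finite sums.

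Let $C\subset E^*$ be compact and convex, and let $S\subset C$.

* $S$ is a *$B$-boundary* of $C$ if every function $\sum c_nx_n$ with $x_n\in B$ and $\sum|c_n|<\infty$ attains its maximum over $C$ at a point of $S$. It is a *boundary* if this holds for all bounded $B$.
* $S$ is *$B$-Lindelöf* if every cover of $S$ by half-spaces $\{x>t\}$ with $x\in\operatorname{span}B$ has a countable subcover.

For Banach spaces, and more generally locally complete spaces, boundaries are the usual James boundaries. In every space, $\operatorname{ext}C$ is a boundary, and so is every compact $K$ with $\overline{\operatorname{co}}K=C$.

Lindelöf sets are $B$-Lindelöf for every $B$. If $B$ has a countable dense subset $B_0$, then *every* $S\subset C$ is $B$-Lindelöf. Indeed, $\operatorname{span}B_0$ is Mackey dense in $\operatorname{span}B$, hence uniformly dense on $C$. The relevant half-spaces are therefore open in the second countable topology that $B_0$ induces on $C$.

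### Previous results

Komisarchik and Megrelishvili [KM, §10], extending Haydon's theorem for Banach spaces [H], proved that the following are equivalent:

1. $E$ is tame.
2. $E$ contains no $\ell^1$-sequence.
3. $\operatorname{co}K$ is strongly dense in $\overline{\operatorname{co}}K$ for every compact equicontinuous $K$.
4. $\operatorname{co}\operatorname{ext}C$ is strongly dense in every compact convex equicontinuous $C$.

For a Banach space not containing $\ell^1$, more is known about boundaries $S$. Godefroy [G] proved that $\operatorname{co}S$ is norm dense in $C$ when the space is separable. Without separability this can fail, although density holds for uniform convergence on countable bounded sets [CMO]. Cascales, Fonf, Orihuela and Troyanski [CFOT] treated $K$-analytic boundaries.

The best topological criterion I know is due to Granero and Hernández [GH]: norm density holds if $S$ is countably determined, that is, a Lindelöf $\Sigma$-space. For metrizable $C$ they also bound the distance from $C$ to $\operatorname{co}S$ by a multiple of the width. The width and its relation to compact generating sets in dual Banach spaces come from [GS, GH].

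Rosenthal's dichotomy [R] says that every bounded sequence has a weak Cauchy subsequence or an $\ell^1$-subsequence. It is known for spaces whose separable bounded sets are metrizable ([Ru], [KM, §7]), and it fails in general.

### New results

**Theorem A.** *Let $B\subset E$ be bounded, let $C\subset E^*$ be compact and convex, and let $S\subset C$ be $B$-Lindelöf.*

*(a) If $\varphi_0\in E^*$ and $0<\delta<d_B(\varphi_0,\operatorname{co}S)-w(B,S)$, there is a sequence $(x_n)$ in $\operatorname{acx}B$ such that*
$$\limsup_n\big(x_n(\varphi)-x_n(\varphi_0)\big)\le-\delta\quad\text{for all }\varphi\in S.$$

*(b) If $S$ is a $B$-boundary of $C$, then*
$$d_B(C,\operatorname{co}S)\le w(B,S).$$

*(c) The estimate is sharp for every pair $B,C$:*
$$\sup\{d_B(\overline{\operatorname{co}}K,\operatorname{co}K):\emptyset\ne K\subset C\text{ compact}\}=w(B,C).$$

No tameness, completeness or equicontinuity is assumed. The implication $1\Rightarrow3$ of [KM] is the case of (b) in which $S$ is compact and the width is zero.

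**Corollary B.** *The following are equivalent.*

*(i) $E$ is tame.*

*(ii) Every compact convex equicontinuous subset of $E^*$ is the strongly closed convex hull of each of its Lindelöf boundaries.*

*(iii) Every strongly closed, convex, equicontinuous Lindelöf subset of $E^*$ that is a boundary of its weak\* closure is compact.*

In particular, **a Banach space $X$ contains no copy of $\ell^1$ if and only if every bounded, norm closed, convex, weak\*-Lindelöf subset of $X^*$ on which each $x\in X$ attains its supremum is weak\*-compact.** To my knowledge, Corollary B is new even for Banach spaces. Example 1 in §5 shows that its hypothesis is strictly weaker than that of [GH].

For separable $B$, Theorem A applies to $S=\operatorname{ext}C$. For general $B$, the extreme-point statement of Haydon's theorem has no quantitative version.

**Theorem C.** *There is a Banach space $X$ such that, for each $n$, some compact convex $C\subset B_{X^*}$ satisfies*
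$$0\in C,\qquad w(B_X,C)\le 2/n,\qquad \|\eta\|=1\ \text{ for all }\eta\in\operatorname{co}\operatorname{ext}C.$$

Order $\mathbb N^{\mathbb N}$ coordinatewise. The space $E$ belongs to the *class $\mathfrak G$* of Cascales and Orihuela [CO] if $E^*$ is the union of an increasing family $(A_\alpha)_{\alpha\in\mathbb N^{\mathbb N}}$ such that countable subsets of each $A_\alpha$ are equicontinuous. This class contains all metrizable spaces, (LF)-spaces and (DF)-spaces.

**Theorem D.** *Let $(x_n)$ be bounded in $E$. Suppose that $E\in\mathfrak G$, or that $0$ has a decreasing neighbourhood base $(V_\alpha)_{\alpha\in\mathbb N^{\mathbb N}}$ in $\operatorname{acx}\{x_n\}$. Then $(x_n)$ has a weak Cauchy subsequence or an $\ell^1$-subsequence. For $E\in\mathfrak G$, the word "equicontinuous" can be omitted from Corollary B(ii).*

The second hypothesis includes the metrizable case of [Ru, KM].

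## 2. A combinatorial lemma

The proof below is Rosenthal's splitting argument [R], with an extra step that keeps all witnesses in one set $A_\beta$. For continuous functions on Polish spaces, compare [BFT].

Fix functions $f_n:Y\to\mathbb R$ and numbers $a<b$. A point $y$ *oscillates along* $N\subset\mathbb N$ if each of the inequalities $f_n(y)<a$ and $f_n(y)>b$ holds for infinitely many $n\in N$.

**Lemma 1.** *Let $Y$ be the union of an increasing family $(A_\alpha)_{\alpha\in\mathbb N^{\mathbb N}}$. Either there is an infinite $N$ along which no point oscillates, or a subsequence of $(f_n)$ is $(a,b)$-independent on a countable subset of some $A_\beta$.*

*Proof.* For infinite $N$, call $T\subset Y$ *$N$-large* if, for every infinite $M\subset N$, some point of $T$ oscillates along $M$. This property survives shrinking $N$ and enlarging $T$. Suppose the first alternative fails, so that $Y$ is $\mathbb N$-large.

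*Claim 1. If $\bigcup_{k\in\mathbb N} T_k$ is $N$-large, then some $T_k$ is $M$-large for some infinite $M\subset N$.*

Otherwise choose infinite sets $N\supset M_1\supset M_2\supset\cdots$ such that no point of $T_k$ oscillates along $M_k$. A diagonal set gives a contradiction.

*Claim 2. If $T_1,\dots,T_r$ are $N$-large, there are $n\in N$ and an infinite $M\subset N\cap(n,\infty)$ such that all $2r$ sets $T_i\cap\{f_n<a\}$ and $T_i\cap\{f_n>b\}$ are $M$-large.*

Otherwise start with $M_0=N$. Put $m_j=\min M_{j-1}$, and choose an infinite $M_j\subset M_{j-1}\setminus\{m_j\}$ such that one of the $2r$ sets for $n=m_j$, call it $R_j$, has no point oscillating along $M_j$. For all $j$ in some infinite set $J$, the set $R_j$ uses the same index $i$ and the same inequality. Some point of $T_i$ oscillates along $\{m_j:j\in J\}$. This point lies in $R_j$ for some $j\in J$, and it oscillates along $M_j$, a contradiction.

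For a finite sequence $s$, let $W_s=\bigcup\{A_\alpha:\alpha\text{ extends }s\}$. Then $W_\emptyset=Y$, and $W_s$ is the increasing union of the sets $W_{s^\frown l}$.

We construct $n_1<n_2<\cdots$, a sequence $\alpha\in\mathbb N^{\mathbb N}$, and decreasing infinite sets $N_k\subset(n_k,\infty)$. For $\sigma\in\{0,1\}^k$, let $Y_\sigma$ be the set where $f_{n_j}<a$ if $\sigma_j=0$ and $f_{n_j}>b$ if $\sigma_j=1$. We require all sets $Y_\sigma\cap W_{\alpha|k}$ to be $N_k$-large. To pass from $k$ to $k+1$, apply Claim 2, then apply Claim 1 successively to the $2^{k+1}$ resulting sets. Take $\alpha(k+1)$ to be the largest index obtained.

For $\sigma\in\{0,1\}^k$ choose $y_\sigma\in Y_\sigma\cap A_{\beta_\sigma}$ with $\beta_\sigma|k=\alpha|k$. For each $j$, all but finitely many $\beta_\sigma(j)$ equal $\alpha(j)$. Hence $\beta=\sup_\sigma\beta_\sigma$ belongs to $\mathbb N^{\mathbb N}$. All the points $y_\sigma$ lie in $A_\beta$, and they witness the independence of $(f_{n_k})$. ∎

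## 3. Width and slices

We use two standard facts. A continuous surjection between compact spaces induces a surjection between their Radon probability measures. If $K$ and $\overline{\operatorname{co}}K$ are compact, then $\overline{\operatorname{co}}K$ is the set of barycentres of Radon probabilities on $K$.

**Lemma 2.** *Let $B\subset E$ be bounded.*

*(a) For compact $K\subset E^*$ and $c\ge0$, we have $w(B,K)\le c$ if and only if every sequence in $B$ has a subsequence $(x_n)$ with $\limsup x_n-\liminf x_n\le c$ on $K$.*

*(b) If $\overline{\operatorname{co}}S$ is compact, then $w(\operatorname{acx}B,\overline{\operatorname{co}}S)=w(B,S)$.*

*Proof.* (a) If $w(B,K)\le c$, apply Lemma 1 with all $A_\alpha=K$ successively to the rational pairs with $b-a>c$, and diagonalize. Conversely, compactness shows that every subsequence of an $(a,b)$-independent sequence is alternately $\le a$ and $\ge b$ at some point of $K$.

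(b) Put $w=w(B,S)$ and $D=\overline{\operatorname{co}}S$. Independence is defined by open conditions, so $w(B,\overline S)=w$. By (a), barycentric representation and Fatou's lemma, every sequence in $B$ has a subsequence satisfying
$$\limsup x_n-\liminf x_n\le w\quad\text{on }D.\tag{1}$$

Let $(y_n)\subset\operatorname{acx}B$ be $(a,b)$-independent on $D$. Consider the compact set
$$Z=\{\varphi\in D:y_n(\varphi)\notin(a,b)\text{ for all }n\}.$$
Define continuous functions on $Z$ by $r_n=1$ where $y_n\ge b$ and $r_n=-1$ where $y_n\le a$. The map $(r_n):Z\to\{-1,1\}^{\mathbb N}$ is onto, so the fair product measure lifts to a Radon probability $\mu$ on $Z$. The $r_n$ are orthonormal in $L^2(\mu)$, and $\int r_ny_n\,d\mu\ge(b-a)/2$.

Since $y_n\in\operatorname{acx}B$, some $x_n\in B$ satisfies $|\int r_nx_n\,d\mu|\ge(b-a)/2$. Pass to a subsequence satisfying (1), and let $g=\frac12(\limsup x_n+\liminf x_n)$. Then $\int r_ng\,d\mu\to0$, and $\limsup|x_n-g|\le w/2$ pointwise. By Fatou's lemma,
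$$\frac{b-a}2\le\limsup_n\int|x_n-g|\,d\mu\le\frac w2.$$
Thus $w(\operatorname{acx}B,D)\le w$. The reverse inequality is trivial. ∎

The use of Rademacher functions follows Stegall's argument, as quantified by Rodríguez [Ro]. With $S=B_{X^*}$, Lemma 2 says that the absolutely convex hull of an $\varepsilon$-weakly precompact set is $\varepsilon$-weakly precompact. Rodríguez obtained $2\varepsilon$ and asked whether the factor 2 is optimal [Ro, §2.1]. It is not.

The next lemma is a quantitative form of the scalar dentability theorem of Saab and Saab [SS]. Its last step is the classical Asplund–Namioka–Bourgain slicing argument. We count $E^*$ itself as a half-space.

**Lemma 3.** *Let $D\subset E^*$ be nonempty, compact and convex. Let $\psi:E^*\to\mathbb R$ be linear with $|\psi|\le p_B$, and let $c>w(B,D)$. Then some open half-space $H$ meets $D$ and satisfies $\operatorname{diam}\psi(D\cap H)<c$.*

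*Proof.* By separation in $\mathbb R^m$, the functional $\psi$ can be approximated on any finite subset of $E^*$ by elements of $\operatorname{acx}B$.

Fix $\varepsilon>0$ and put $T=\operatorname{ext}D$. For nonempty relatively open $V\subset T$, let $u(V)$ and $l(V)$ be the supremum and infimum of $\psi$ on $\overline{\operatorname{co}}V$. First choose an open set that nearly minimizes $u$, and then an open subset of it that nearly maximizes $l$. This gives $V$ such that every nonempty open $V'\subset V$ satisfies
$$u(V')>b:=u(V)-\varepsilon,\qquad l(V')<a:=l(V)+\varepsilon.$$

Suppose $a<b$. Given finitely many nonempty open $V_i\subset V$, choose $\eta_i,\eta_i'\in\overline{\operatorname{co}}V_i$ with $\psi(\eta_i)<a$ and $\psi(\eta_i')>b$. Some $x\in\operatorname{acx}B$ satisfies the same inequalities. Hence all sets $V_i\cap\{x<a\}$ and $V_i\cap\{x>b\}$ are nonempty. Iterating gives an $(a,b)$-independent sequence in $\operatorname{acx}B$, so $b-a\le w(B,D)$ by Lemma 2(b). Whether or not $a<b$, the set $D_1=\overline{\operatorname{co}}V$ therefore satisfies
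$$\operatorname{diam}\psi(D_1)\le w(B,D)+2\varepsilon.$$

If $V=T$, take $H=E^*$. Otherwise let $D_0=\overline{\operatorname{co}}(T\setminus V)$, so that $D=\operatorname{co}(D_0\cup D_1)$. Choose $e\in V$. By Milman's theorem, $e\notin D_0$. For $0<\theta<1$, the compact convex set
$$F=\{(1-\lambda)\eta_1+\lambda\eta_0:\eta_i\in D_i,\ \theta\le\lambda\le1\}$$
does not contain $e$, because $e$ is extreme.

Take an open half-space $H$ containing $e$ and missing $F$. Each point of $D\cap H$ is a combination as above with $\lambda<\theta$. Hence
$$\operatorname{diam}\psi(D\cap H)\le w(B,D)+2\varepsilon+4\theta\sup_Dp_B.$$
It remains to take $\varepsilon$ and $\theta$ small. ∎

## 4. Proofs of Theorem A and Corollary B

### Part (a)

Restricting functionals to $\operatorname{span}B$ preserves the hypotheses and the conclusion, so we may assume $E=\operatorname{span}B$. Put $w=w(B,S)$.

The Hahn–Banach theorem in $(E^*,p_B)$ gives a linear $\psi$ with $|\psi|\le p_B$ and
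$$\psi(\varphi_0)\ge s+d_B(\varphi_0,\operatorname{co}S),\qquad\text{where } s=\sup_S\psi.$$
Choose $b$ with $s+w<b<\psi(\varphi_0)-\delta$. Call a nonempty compact convex set $L\subset C$ *low* if $\psi\le b$ on $L$. The convex hull of finitely many low sets is low.

**Step 1: separating a low set from $\varphi_0$.** For each low $L$ we can fix $x_L\in\operatorname{acx}B$ with
$$x_L\le x_L(\varphi_0)-\delta\quad\text{on }L.\tag{2}$$
Indeed, $p_B(\varphi_0-\eta)\ge\psi(\varphi_0)-b>\delta$ for $\eta\in L$. By compactness there are $y_1,\dots,y_m\in\operatorname{acx}B$ with $\max_i y_i(\varphi_0-\eta)>\delta$ for all $\eta\in L$. Separate the compact convex set $\{(y_i(\varphi_0-\eta))_{i\le m}:\eta\in L\}$ from $(-\infty,\delta]^m$. The separating functional has nonnegative coefficients, and normalizing them gives $x_L$ as a convex combination of the $y_i$.

**Step 2: exhausting $S$.** We define open half-spaces $H_\xi$ and low sets $L_\xi$ by transfinite recursion. Put
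$$S_\xi=S\setminus\bigcup_{\zeta<\xi}H_\zeta.$$
If $S_\xi\ne\emptyset$, let $D=\overline{\operatorname{co}}S_\xi$. Lemma 2(b) gives $w(B,D)\le w<b-s$. By Lemma 3, there is a nonempty slice $D\cap\{x>t\}$ on which $\psi$ varies by less than $b-s$. This slice meets $S_\xi$, so $\psi\le b$ on it.

Choose $t'>t$ such that $H_\xi=\{x>t'\}$ still meets $S_\xi$, and put $L_\xi=D\cap\{x\ge t'\}$. Then $L_\xi$ is low and
$$\emptyset\ne S_\xi\setminus S_{\xi+1}\subset L_\xi.\tag{3}$$
Eventually $S_\xi$ is empty. Define the *height* of a set $P\subset E^*$ by
$$h(P)=\min\{\xi:P\cap S_\xi=\emptyset\}.$$
It is monotone in $P$, and positive when $P$ meets $S$.

**Step 3: lowering limit heights.** A *polyhedron* is a finite intersection of closed half-spaces. We claim that if a polyhedron $P$ has nonzero limit height, then $P\cap S$ is covered by a countable family $\mathcal G(P)$ of polyhedra of smaller height.

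Let $\varphi\in P\cap S$. Then $\varphi\in S_\xi\cap H_\xi$ for some $\xi$, and necessarily $\xi<h(P)$. Write $H_\xi=\{x>t\}$ and choose $t<t'<x(\varphi)$. The closed half-space $\{x\ge t'\}$ lies in $H_\xi$, so its height is at most $\xi+1<h(P)$.

The open half-spaces $\{x>t'\}$ obtained in this way, together with the complements of the half-spaces defining $P$, cover $S$. A countable subcover proves the claim. This is the only use of the Lindelöf hypothesis.

**Step 4: closing off.** Start with the polyhedron $E^*$ and the low set $L_0$. Closing under the following rules produces countable families $\mathcal P$ of polyhedra and $\mathcal L$ of low sets.

* If $P\in\mathcal P$ has nonzero limit height, then $\mathcal G(P)\subset\mathcal P$.
* If $P\in\mathcal P$ has height $\xi+1$, then $L_\xi\in\mathcal L$.
* If $L,L'\in\mathcal L$, then $\operatorname{co}(L\cup L')\in\mathcal L$.
* If $P\in\mathcal P$, $L\in\mathcal L$ and $q\in\mathbb Q$, then $P\cap\{x_L\ge q\}\in\mathcal P$.

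Enumerate $\mathcal L$, allowing repetitions. Let $M_n\in\mathcal L$ be the convex hull of its first $n$ members, and put $x_n=x_{M_n}$.

Fix $\varphi\in S$. Among the members of $\mathcal P$ containing $\varphi$, choose $P$ of least height. By the first rule this height is a successor, say $\xi+1$. By the second rule, $L_\xi\subset M_n$ for all large $n$.

Fix such an $n$ and a rational $q\le x_n(\varphi)$. The polyhedron $Q=P\cap\{x_n\ge q\}$ belongs to $\mathcal P$ and contains $\varphi$. Minimality gives $h(Q)=\xi+1$. Thus $Q$ meets $S_\xi\setminus S_{\xi+1}$, which lies in $M_n$ by (3). Now (2) gives $q\le x_n(\varphi_0)-\delta$.

Letting $q$ increase to $x_n(\varphi)$, we obtain $x_n(\varphi)\le x_n(\varphi_0)-\delta$ for all large $n$. ∎

### Part (b)

We use Simons' inequality [S]. Let $(f_n)$ be a uniformly bounded sequence of real functions on a set $S$, and suppose every $\sum\lambda_nf_n$ with $\lambda_n\ge0$ and $\sum\lambda_n=1$ attains its supremum on $S$. Then
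$$\sup_S\limsup_n f_n\ \ge\ \inf\Big\{\sup_S g:g\in\operatorname{co}\{f_n\}\Big\}.$$

Suppose $\varphi_0\in C$ and $d_B(\varphi_0,\operatorname{co}S)>w(B,S)$. Take $\delta$ and $(x_n)$ from (a), and put $f_n=x_n-x_n(\varphi_0)$. Since $S$ is a $B$-boundary, Simons' inequality applies. Moreover, $\sup_Sg=\max_Cg\ge g(\varphi_0)=0$ for each $g\in\operatorname{co}\{f_n\}$. Hence $-\delta\ge0$, a contradiction. ∎

### Part (c)

The inequality $\le$ follows from (b). For the converse we use a measure-lifting argument of the kind in [H, GS].

Take a sequence in $B$ that is $(a,b)$-independent on $C$. Reindex it as $(x_U)$, where $U$ runs over the countably many clopen subsets of $2^{\mathbb N}$. Let $Z$ consist of the pairs $(\varphi,t)\in C\times2^{\mathbb N}$ such that, for every $U$,
$$x_U(\varphi)\ge b\ \text{ if }t\in U,\qquad x_U(\varphi)\le a\ \text{ if }t\notin U.$$
The set $Z$ is compact and projects onto $2^{\mathbb N}$. Lift the fair product measure $\lambda$ to $Z$. Let $K$ be the projection of $Z$ to $C$, and let $\varphi_0\in\overline{\operatorname{co}}K$ be the barycentre of the first marginal. With $R=\sup_Cp_B$,
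$$x_U(\varphi_0)\le a(1-\lambda(U))+R\lambda(U).$$

Let $\eta$ be a convex combination of $\varphi_1,\dots,\varphi_m$, where $(\varphi_i,t_i)\in Z$. There are clopen sets $U\supset\{t_1,\dots,t_m\}$ of arbitrarily small measure, and $x_U(\eta)\ge b$ for each of them. Thus $p_B(\varphi_0-\eta)\ge b-a$. ∎

### Proof of Corollary B

Theorem A(b) gives (i)$\Rightarrow$(ii), and the Alaoglu–Bourbaki theorem gives (ii)$\Rightarrow$(iii).

Suppose $E$ is not tame. By Theorem A(c), there are a bounded $B$ and a compact equicontinuous $K$ with $d_B(D,\operatorname{co}K)>0$, where $D=\overline{\operatorname{co}}K$. Put
$$S=\{\varphi\in D:d_B(\varphi,\operatorname{co}K)=0\}.$$
This is a proper, convex, strongly closed subset of $D$ containing $K$. So it is a noncompact boundary of its closure $D$.

Let $K_n$ be the compact set of convex combinations of $n$ points of $K$. Then
$$S=\bigcap_m\bigcup_n\Big(D\cap\big(K_n+\{p_B\le1/m\}\big)\Big).$$
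Thus $S$ is a $K_{\sigma\delta}$ set, hence $K$-analytic and Lindelöf. So (iii) fails. ∎

## 5. The Lindelöf hypothesis and extreme points

**Example 1: a Lindelöf boundary containing no countably determined boundary.** Let $X=C[0,\omega_1]\oplus\mathbb R$, which does not contain $\ell^1$. Let $S=S_1\cup S_2\cup S_3\subset X^*$, where
$$\begin{aligned}
S_1&=\{(r\delta_\alpha,t):\alpha\le\omega_1,\ r^2+t^2=1,\ t\ne0\},\\
S_2&=\{(\pm\delta_\alpha,1):\alpha\text{ is not isolated}\},\\
S_3&=\{(\pm\delta_\alpha,0):\alpha\text{ is isolated or }\alpha=\omega_1\}.
\end{aligned}$$
These sets are respectively $\sigma$-compact, compact and Lindelöf, so $S$ is Lindelöf.

Every $(f,c)\in X$ attains its supremum on $S$. If $c=0$, it does so on $S_2\cup S_3$. If $c\ne0$, its supremum on $S_1\cup S_3$ is $(\|f\|^2+c^2)^{1/2}$ and is attained on $S_1$, while $S_2$ is compact. So $S$ is a boundary of $\overline{\operatorname{co}}S$.

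Testing with $(1_{\{\alpha\}},0)$ shows that any boundary $S'\subset S$ contains $(\delta_\alpha,0)$ for every isolated $\alpha$. Thus $S'\cap S_3$ is an uncountable closed subset of $S'$ whose compact subsets are finite. A Lindelöf $\Sigma$-space whose compact subsets are finite is countable [A, Ch. IV]. Hence $S'$ is not countably determined.

**Example 2: countability cannot be weakened.** This example is standard. Let $\Omega$ be the one-point compactification of a discrete set of size $\aleph_1$, so $C(\Omega)$ does not contain $\ell^1$. The Dirac measures at isolated points form a boundary of the set of probability measures. This boundary has size $\aleph_1$, and its convex hull is at distance 2 from $\delta_\infty$.

### Proof of Theorem C

The construction iterates the idea of the Bishop–de Leeuw "porcupine" example.

Let $\Gamma$ be the set of finite sequences in $[0,1]$. Put
$$Y=\Big\{g\in C[0,1]:\int_0^1g=0\Big\},\qquad X=c_0(\Gamma;Y).$$
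For $s=(s_1,\dots,s_k)\in\Gamma$ and $x=(x_u)_{u\in\Gamma}\in X$, define
$$e_s(x)=\sum_{j=0}^{k-1}x_{s|j}(s_{j+1}).$$
Then $e_\emptyset=0$ and $\|e_s\|\le k$. Fix $n$, and let $K=\{e_s:|s|\le n\}$ and $D=\overline{\operatorname{co}}K$.

*The set $K$ is compact.* Let $\mathcal U$ be a nonprincipal ultrafilter on $[0,1]^k$, where $k\le n$. Let $j<k$ be the largest index for which $s|j$ is constant on a member of $\mathcal U$, and call that constant $u$. Put $t=\lim_{\mathcal U}s_{j+1}$. For $i>j$, the restriction $s|i$ leaves every finite set along $\mathcal U$, so $\lim_{\mathcal U}\|x_{s|i}\|=0$ for each $x\in X$. Therefore $\lim_{\mathcal U}e_s=e_{u^\frown t}\in K$.

*Extreme points lie on level $n$.* By Milman's theorem, $\operatorname{ext}D\subset K$. If $|s|<n$, then $e_s$ is the midpoint of the distinct points
$$2\int_0^{1/2}e_{s^\frown t}\,dt\qquad\text{and}\qquad 2\int_{1/2}^1e_{s^\frown t}\,dt$$
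of $D$. Hence $\operatorname{ext}D\subset\{e_s:|s|=n\}$.

*Their convex combinations have norm $n$.* Given a finite $F\subset[0,1]^n$, choose $g\in Y$ of norm 1 that equals 1 at every coordinate of every member of $F$. Put $x_u=g$ for proper initial segments $u$ of members of $F$, and $x_u=0$ otherwise. Then $\|x\|=1$ and $e_s(x)=n$ for all $s\in F$.

*The width is at most 2.* Let $(x^m)$ be a sequence in $B_X$. Choose a nonempty countable $R\subset\Gamma$ that is closed under initial segments and contains the support of every $x^m$. Pass to a subsequence such that $e_u(x^m)$ converges for each $u\in R$. If $s\notin R$ and $u=s|j$ is its longest initial segment in $R$, then
$$e_s(x^m)=e_u(x^m)+x_u^m(s_{j+1}).$$
The first term converges and the second lies in $[-1,1]$. By Lemma 2, $w(B_X,D)=w(B_X,K)\le2$.

The set $C=D/n$ has the required properties. ∎

## 6. Proof of Theorem D

Put $D=\operatorname{acx}\{x_n\}$. Under either hypothesis, $E^*$ is the union of an increasing family $(A_\alpha)$ with the following property:

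$(*)$ For every countable $T\subset A_\alpha$ and every $\varepsilon>0$, there is a continuous seminorm $q$ such that $\sup_T|x|\le\varepsilon$ whenever $x\in D$ and $q(x)<1$.

For $E\in\mathfrak G$ this is immediate. Under the second hypothesis, identify the ordered sets $\mathbb N^{\mathbb N}$ and $(\mathbb N^{\mathbb N})^{\mathbb N}$, and take
$$A_{(\alpha_k)}=\{\varphi\in E^*:|x(\varphi)|\le1/k\text{ for all }k\text{ and all }x\in V_{\alpha_k}\}.$$

Apply Lemma 1 successively to all rational pairs $a<b$, passing to subsequences. If its first alternative always holds, a diagonal subsequence is weak Cauchy.

Otherwise some subsequence $(y_k)$ is $(a,b)$-independent on a countable $T\subset A_\beta$. Choose $q$ from $(*)$ with $\varepsilon=(b-a)/2$. Let $y=\sum c_ky_k$ be a finite sum with $\sum|c_k|=1$, so that $y\in D$. Choose $\varphi,\varphi'\in T$ realizing the sign pattern of $(c_k)$ and its opposite. Then $y(\varphi)-y(\varphi')>b-a$. Hence $\sup_T|y|>\varepsilon$, and so $q(y)\ge1$. Thus $(y_k)$ is an $\ell^1$-sequence.

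Finally, let $E\in\mathfrak G$ be tame. It has no $\ell^1$-sequence by [KM], so every bounded sequence has a weak Cauchy subsequence. Lemma 2(a) gives $w(B,C)=0$ for every bounded $B$ and every compact convex $C$, equicontinuous or not. Theorem A(b) now applies. ∎

Theorem D goes beyond metrizable separable bounded sets. For example, $C(\mathbb N^{\mathbb N})$ with the compact-open topology belongs to $\mathfrak G$. The indicator functions of cylinders, together with $0$, form a countable bounded set that is not first countable at $0$. Indeed, any countably many compact sets miss some point $t$, and each of them is disjoint from some cylinder containing $t$.

## References

[A] A. V. Arkhangel'skii, *Topological Function Spaces*, Kluwer, 1992.

[BFT] J. Bourgain, D. H. Fremlin, M. Talagrand, Pointwise compact sets of Baire-measurable functions, *Amer. J. Math.* 100 (1978).

[CFOT] B. Cascales, V. P. Fonf, J. Orihuela, S. Troyanski, Boundaries of Asplund spaces, *J. Funct. Anal.* 259 (2010).

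[CMO] B. Cascales, M. Muñoz, J. Orihuela, James boundaries and σ-fragmented selectors, *Studia Math.* 188 (2008).

[CO] B. Cascales, J. Orihuela, On compactness in locally convex spaces, *Math. Z.* 195 (1987).

[G] G. Godefroy, Boundaries of a convex set and interpolation sets, *Math. Ann.* 277 (1987).

[GH] A. S. Granero, J. M. Hernández, On James boundaries in dual Banach spaces, *J. Funct. Anal.* 263 (2012).

[GS] A. S. Granero, M. Sánchez, Convex w\*-closures versus convex norm-closures in dual Banach spaces, *J. Math. Anal. Appl.* 350 (2009).

[H] R. Haydon, Some more characterizations of Banach spaces containing $\ell_1$, *Math. Proc. Cambridge Philos. Soc.* 80 (1976).

[KM] M. Komisarchik, M. Megrelishvili, Tameness and Rosenthal type locally convex spaces, arXiv:2203.02368.

[R] H. P. Rosenthal, A characterization of Banach spaces containing $\ell^1$, *Proc. Nat. Acad. Sci. USA* 71 (1974).

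[Ro] J. Rodríguez, ε-weakly precompact sets in Banach spaces, arXiv:2102.01546.

[Ru] W. M. Ruess, Locally convex spaces not containing $\ell^1$, *Funct. Approx. Comment. Math.* 50 (2014).

[S] S. Simons, A convergence theorem with boundary, *Pacific J. Math.* 40 (1972).

[SS] E. Saab, P. Saab, A dual geometric characterization of Banach spaces not containing $\ell_1$, *Pacific J. Math.* 105 (1983).
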